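\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title{First homology and torsion of pure graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the first homology of the pure $n$-braid group of a finite graph for every $n$, extending the formula of Ko and Park for $n=2$. It is free abelian, and its rank is read off from the cuts, blocks and triconnected components of the graph. We then disprove the conjecture that all homologies of pure graph braid groups are torsion-free. The $q$-th homology of the pure $n$-braid group has torsion for some graph if and only if $2\le q\le n-1$, and every finite abelian group embeds in a homology group of some pure graph braid group.
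\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite connected graph, possibly with loops and multiple edges. Its ordered and unordered configuration spaces are
$$C_n\Gamma=\{(x_1,\ldots,x_n)\in\Gamma^n\mid x_i\ne x_j\mbox{ for }i\ne j\}\quad\mbox{and}\quad UC_n\Gamma=C_n\Gamma/S_n .$$
Their fundamental groups are the \emph{pure graph braid group} $P_n\Gamma$ and the \emph{graph braid group} $B_n\Gamma$. A vertex of valency $\ge3$ is called \emph{essential}. To exclude the interval and the circle, we assume that $\Gamma$ has an essential vertex. Then $C_n\Gamma$ is connected. By \cite{Ab} it is aspherical and homotopy equivalent to a finite complex of dimension at most $n$. So $H_q(P_n\Gamma)\cong H_q(C_n\Gamma)$, and this group is torsion-free for $q\ge n$.

Barnett and Farber \cite{BF} and Farber and Hanbury \cite{FH} found the first Betti number of $P_2\Gamma$ for certain planar and non-planar graphs. Ko and Park \cite{KP} then determined $H_1(B_n\Gamma)$ and $H_1(P_2\Gamma)$ for all graphs and showed that the latter is torsion-free. They explain why their Morse complex does not reach $H_1(P_n\Gamma)$ for larger $n$. Chettih and L\"utgehetmann \cite{CL} gave generators of $H_1(P_n\Gamma)$ for all graphs, and Wawrykow \cite{Waw} studied generators and relations for stars. To our knowledge, neither the rank nor the torsion of $H_1(P_n\Gamma)$ was known in general.

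In higher degrees, $H_*(P_n\Gamma)$ is torsion-free when $\Gamma$ is a tree with loops \cite{CL}. A folklore conjecture, recorded as \cite[Conjecture~1.7]{HKW}, asserts the same for every graph. Recently An \cite{An} found torsion of every finite order in $H_*(B_n\Gamma)$. As he points out, his examples are consistent with the conjecture, since they have $p$-torsion only for $p\le n$, and no torsion was known in the ordered case.

In this article we show that $H_1(P_n\Gamma)$ is free abelian for all $n$ and $\Gamma$, and we give its rank (see Theorem~\ref{thm:H1}). The case $n=2$ from \cite{KP} is used as an input. We also show that the conjecture fails in every remaining bidegree: there is a graph with torsion in $H_q(P_n\Gamma)$ if and only if $2\le q\le n-1$ (see Theorem~\ref{thm:range}). Finally, every finite abelian group is a subgroup of some $H_q(P_n\Gamma)$ (see Theorem~\ref{thm:all}). Our counterexamples are non-planar, and the conjecture remains open for planar graphs.

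The main tool is to let particles collide at some vertices, as in the configuration spaces with sinks of \cite{CL}. In \S\ref{s:two} we compare $C_n\Gamma$ with such spaces and show that some of them are retracts of ordinary configuration spaces. In \S\ref{s:three} we decompose a graph into blocks, compute the contribution of each block and collect the results into a formula. In \S\ref{s:four} we use the retracts to produce torsion, and we end with a question.

\section{Configuration spaces with collisions}\label{s:two}

In \S\ref{ss21} we introduce the chain complexes in which we compute. In \S\ref{ss22} we relate them to $H_1(C_n\Gamma)$, and in \S\ref{ss23} we construct the retracts. We write $[k]=\{1,\ldots,k\}$.

\subsection{Tensors without repeated edges}\label{ss21}

Let $G$ be a connected graph with oriented edges. Let $\cC(G)$ be its cellular chain complex and $Q(G)$ the kernel of the augmentation. For a finite set $S$, let $\cC(G)\pw S\subset\cC(G)^{\otimes S}$ be the subcomplex spanned by the tensors of cells in which no edge is repeated, and put $Q(G)\pw S=\cC(G)\pw S\cap Q(G)^{\otimes S}$. We write $\langle k\rangle$ when $S=[k]$. A chain $x$ placed in position $i$ is denoted by $x_i$. Products obey the Koszul rule, so $e_if_j=-f_je_i$ for edges $e,f$.

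We use three elementary facts. First, a base vertex $o$ splits $\cC(G)$ as $\Z o\oplus Q(G)$, and hence
\begin{equation}\label{eq:base}
\cC(G)\pw n=\bigoplus_{S\subset[n]}Q(G)\pw S .
\end{equation}
This splitting is compatible with maps that collapse subgraphs.

Second, $G$ is the union of its \emph{blocks}, each of which is a loop, a bridge or a biconnected graph. The graph $\Theta_m$ with two vertices and $m\ge2$ edges between them counts as biconnected. We have $Q(G)=\bigoplus_BQ(B)$, and hence
\begin{equation}\label{eq:blocks}
Q(G)\pw k=\bigoplus_{[k]=\coprod S_B}\ \bigotimes_BQ(B)\pw{S_B}.
\end{equation}

Third, if $G$ is obtained from a connected graph $G'$ by adding an edge $c$ and no vertex, there is an exact sequence
\begin{equation}\label{eq:edge}
0\to Q(G')\pw k\to Q(G)\pw k\to\bigoplus_{i=1}^k c_i\,Q(G')\pw{[k]-i}\to0 .
\end{equation}

For an edge $e$, put $[e]_{ij}=e_i(\partial e)_j-(\partial e)_ie_j$. This 1-cycle records two particles crossing $e$ in the two possible orders.

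\begin{lem}{\rm [Low Degrees]}\label{lem:low}
Let $G$ be a connected graph with $b$ bridges.
\begin{itemize}
\item[(i)] For $k\ge1$, $H_0(Q(G)\pw k)=0$ and $H_1(Q(G)\pw k)=\bigoplus_BH_1(Q(B)\pw k)$.
\item[(ii)] For $k\ge2$, $H_1(Q(G)\pw k)$ is generated by the cycles $[e]_{ij}\prod_{l\ne i,j}(\partial e)_l$.
\item[(iii)] For $k\ge3$, $H_1(Q(G)\pw k)$ is free of rank $(k-1)b$.
\end{itemize}
\end{lem}
\begin{proof}
Every 0-chain of $Q(G)$ is a boundary. Applying this in the first position gives $H_0=0$. The rest of (i) follows from \eqref{eq:blocks} and the K\"unneth formula.

If $G$ is a single bridge, then $Q(G)\pw k$ is the summation map $\Z^k\to\Z$, and (ii) and (iii) are clear. By (i), part (ii) holds for trees. By \eqref{eq:edge} and (i), adding an edge is surjective on $H_1$ for $k\ge2$, so (ii) holds in general. If $e$ is not a bridge, then $\partial e=\partial p$ for a 1-chain $p$ not involving $e$. For $k\ge3$, replacing one factor $(\partial e)_l$ by $p_l$ shows that the generators for $e$ are boundaries. This gives (iii).
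\end{proof}

\begin{exa}\label{ex:chess}
The complex $Q(\Theta_m)\pw k$ is the augmented chain complex of the chessboard complex $M_{m,k}$, shifted up by one degree.
\end{exa}
Here the \emph{matching complex} $M(H)$ of a graph $H$ has the sets of pairwise disjoint edges as faces, and $M_{m,k}=M(K_{m,k})$. Orient the edges $a,b,\ldots$ of $\Theta_m$ so that they have the same boundary $u$, and omit all factors $u_l$ from the notation. Then $a_ib_j\cdots$ is an oriented simplex of $M_{m,k}$, and $[a]_{ij}=a_i-a_j$.

The graph $M_{m,2}$ is connected for $m\ge3$, and $\widetilde H_0(M_{2,2})\cong\Z$ is generated by $[a]_{12}$. The complex $M_{3,3}$ collapses to a connected graph of Euler characteristic $-3$. By \cite{BLVZ}, $M_{3,4}$ is a torus, and $M_{m,k}$ is simply connected when $m,k\ge3$ and $m+k\ge8$. So for $m\ge2$ and $k\ge3$,
\begin{equation}\label{eq:chess}
H_2(Q(\Theta_m)\pw k)=H_1(M_{m,k})\cong
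\begin{cases}
\Z^{k^2-3k+1}&\mbox{if }m=2,\\
\Z^4&\mbox{if }(m,k)=(3,3),\\
\Z^2&\mbox{if }(m,k)=(3,4)\mbox{ or }(4,3),\\
0&\mbox{otherwise.}
\end{cases}
\end{equation}

\subsection{An exact sequence for the first homology}\label{ss22}

Here and in \S\ref{s:three} we erase the vertices of valency 2 from $\Gamma$. The \emph{core} $\Gamma^\circ$ is obtained by deleting the vertices of valency 1 and their edges. Its vertices are the essential vertices of $\Gamma$, and may have any valency in $\Gamma^\circ$.

For a vertex $v$ of a connected graph $G$, let $G_v$ be obtained by collapsing to a point each component of the subgraph spanned by the vertices other than $v$. Let $\pi_v$ denote the maps induced by $G\to G_v$, and define
$$\Lambda_k(G)=\coker\Bigl((\pi_v)_v:H_2(Q(G)\pw k)\to\bigoplus_vH_2(Q(G_v)\pw k)\Bigr).$$

Let $v$ be an essential vertex of $\Gamma$ of valency $\nu=\nu(v)$. Let $\mu=\mu(v)$ be the number of components of the space $\Gamma-v$, and let $\ell$ be the number of those containing no essential vertex. Define integers $y_k(v)$ by
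\begin{equation}\label{eq:y}
\sum_{k\ge0}y_k(v)\frac{t^k}{k!}=1+\frac{((\nu-1)t-1)\,e^{(\mu-\ell-1)t}}{(1-t)^{\ell}} .
\end{equation}
Note that $y_k(v)=0$ for $k\ge2$ unless $v$ is a cut vertex. The $\mu-\ell$ vertices of $\Gamma_v$ other than $v$ that are images of essential vertices are called \emph{sinks}. Let $Y_v\subset(\Gamma_v)^n$ be the space of tuples whose coordinates coincide only at sinks. Collapsing gives a map $C_n\Gamma\to Y_v$.

\begin{lem}{\rm [One Essential Vertex]}\label{lem:Y}
$H_2(Y_v)=0$, and $H_1(Y_v)$ is free of rank $\sum_k\binom nk y_k(v)$.
\end{lem}
\begin{proof}
Let $Y'\subset Y_v$ be the open set where no particle is at $v$. The space $\Gamma_v-v$ consists of $\ell$ arcs and $\mu-\ell$ open stars centered at sinks. Particles on an arc keep their order, and particles on a star can be shrunk to its sink. So the components of $Y'$ are contractible, and their number $a_n$ satisfies $\sum a_nt^n/n!=e^{(\mu-\ell)t}(1-t)^{-\ell}$.

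The closed set $Y_v-Y'$ has $na_{n-1}$ contractible components. It has a neighborhood homeomorphic to its product with an open star of $\nu$ arms. So $H_*(Y_v,Y')$ is concentrated in degree 1 and is free of rank $(\nu-1)na_{n-1}$. The space $Y_v$ is connected, since all particles can be brought into the star of $v$. Hence $H_2(Y_v)=0$ and $H_1(Y_v)$ is free of rank $1+(\nu-1)na_{n-1}-a_n$. The exponential generating function of these ranks is $e^t$ times \eqref{eq:y}.
\end{proof}

The next proof cuts the graph at its edges, in the spirit of the decompositions used in \cite{CL,ADK}.

\begin{pro}\label{pro:seq}
There is an exact sequence
$$0\to F\oplus\bigoplus_{S\subset[n]}\Lambda_{|S|}(\Gamma^\circ)\to H_1(C_n\Gamma)\to\bigoplus_{S\subset[n]}H_1(Q(\Gamma^\circ)\pw S)\to0,$$
where $F$ is free of rank $\sum_k\binom nk\sum_v\bigl(y_k(v)-\rk H_1(Q(\Gamma^\circ_v)\pw k)\bigr)$. The component of the surjection indexed by $S$ factors through the map that forgets the particles outside $S$.
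\end{pro}
\begin{proof}
Let $M$ be the set of midpoints of the edges of $\Gamma^\circ$. Let $U_p\subset C_n\Gamma$ be the open set where at most $p$ particles lie in $M$. Then $U_p-U_{p-1}$ is a disjoint union of copies of $C_{n-p}(\Gamma-M)$, one for each way to put $p$ of the particles on distinct midpoints. It has a neighborhood in $U_p$ homeomorphic to its product with $\R^p$. So there is a spectral sequence converging to $H_*(C_n\Gamma)$ with
$$E^1_{p,q}=\bigoplus H_q(C_{n-p}(\Gamma-M)).$$
The differential $d^1$ pushes a particle off its midpoint to either side and takes the difference.

The components of $\Gamma-M$ are stars with at least three arms, one for each essential vertex, and their configuration spaces are connected. So the row $q=0$ is $\cC(\Gamma^\circ)\pw n$. By the K\"unneth formula, the row $q=1$ is a direct sum of subcomplexes indexed by the star that carries the 1-cycle. Write $E^2_{0,1}=\bigoplus_vZ_v$ accordingly. The exact sequence of low-degree terms gives
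$$H_2(\cC(\Gamma^\circ)\pw n)\xrightarrow{\ d^2\ }\bigoplus_vZ_v\to H_1(C_n\Gamma)\to H_1(\cC(\Gamma^\circ)\pw n)\to0 .$$

The same construction applies to $Y_v$, and $C_n\Gamma\to Y_v$ preserves the filtrations. For $Y_v$ the row $q=0$ is $\cC(\Gamma^\circ_v)\pw n$, and only the star of $v$ contributes to the row $q=1$.

The group $Z_v$ is generated by a 1-cycle of some particles in the star of $v$, together with an assignment of the remaining particles to other vertices. The relations from edges not incident to $v$ say that only the images of these vertices in $\Gamma_v$ matter. The relations from edges at $v$ are those of $Y_v$. Thus $Z_v$ maps isomorphically onto $E^2_{0,1}(Y_v)$, and the other $Z_w$ map to zero. Since $H_2(Y_v)=0$, we have an exact sequence
$$0\to H_2(\cC(\Gamma^\circ_v)\pw n)\to Z_v\to H_1(Y_v)\to H_1(\cC(\Gamma^\circ_v)\pw n)\to0 .$$
So the first term is a subgroup of $Z_v$ with free quotient $F_v\subset H_1(Y_v)$. By naturality, the $v$-component of $d^2$ is $\pi_v$ followed by this inclusion.

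Now put $F=\bigoplus F_v$ and apply \eqref{eq:base} and Lemma~\ref{lem:Y}. Forgetting particles preserves the filtrations and induces the augmentation in the forgotten positions. This proves the last assertion.
\end{proof}

\subsection{A retract of a configuration space}\label{ss23}

Let $G$ be a bipartite graph with parts $V$ and $W$. Let $X_n(G)\subset G^n$ consist of the tuples in which no two coordinates equal the same vertex of $V$. Let $D_n(G)\subset X_n(G)$ consist of the tuples with at most one coordinate in the open star of each vertex of $V$. It is a subcomplex of $G^n$. Let $G^{(n)}$ be the graph made of $n$ copies of $G$ glued along $V$.

\begin{lem}{\rm [Retraction]}\label{lem:retract}
$D_n(G)$ is a retract of $X_n(G)$ and of $C_nG^{(n)}$.
\end{lem}
\begin{proof}
Give each edge length 1. Suppose $x_i$ lies in the open star of $v\in V$. Put $t_j=\max(0,1-d(x_j,v))$ and $m=\max_{j\ne i}t_j$. Slide $x_i$ along its edge until $t_i$ becomes $(t_i-m)/(1-m)$ if $t_i>m$, and $0$ otherwise. A coordinate at $v$ does not move. Do this for all coordinates at once. Since $t_i$ and $m$ are never both 1, the result is a continuous retraction $X_n(G)\to D_n(G)$.

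Placing $x_i$ in the $i$-th copy of $G$ embeds $D_n(G)$ in $C_nG^{(n)}$. Folding the copies together maps $C_nG^{(n)}$ to $X_n(G)$. The composite is the inclusion of $D_n(G)$.
\end{proof}

\section{First homologies}\label{s:three}

By Proposition~\ref{pro:seq}, it remains to find $\Lambda_k(\Gamma^\circ)$. We reduce to blocks in \S\ref{ss31}, treat biconnected blocks in \S\ref{ss32} and state the formula in \S\ref{ss33}.

\subsection{Decomposition into blocks}\label{ss31}

\begin{lem}{\rm [Decomposition of Connected Graph]}\label{lem:decomp}
For a connected graph $G$ and $k\ge1$, $\Lambda_k(G)\cong\bigoplus_B\Lambda_k(B)$, where $B$ runs over the blocks. Moreover $\Lambda_k(B)=0$ if $B$ is a loop or a bridge, and $\Lambda_k(\Theta_m)\cong H_1(M_{m,k})$.
\end{lem}
\begin{proof}
The blocks of $G_v$ are the graphs $B_v$ for the blocks $B$ containing $v$. The map $\pi_v$ is the sum of the maps $Q(B)\to Q(B_v)$ on these blocks and is zero on the others. So it respects \eqref{eq:blocks}. The summands with exactly one nonempty $S_B$ contribute $\bigoplus\Lambda_k(B)$. By Lemma~\ref{lem:low}(i), those with three or more nonempty $S_B$ have $H_2=0$.

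A summand with two nonempty sets has $H_2=H_1(Q(B)\pw S)\otimes H_1(Q(B')\pw{S'})$. It occurs in the target only for a common vertex $v$ of $B$ and $B'$, and there is at most one such vertex. The map $H_1(Q(B)\pw S)\to H_1(Q(B_v)\pw S)$ is onto. For $|S|=1$ this holds because any two edges of $B$ at $v$ lie on a circuit. For $|S|\ge2$ it follows from Lemma~\ref{lem:low}(ii). So these summands contribute nothing.

A graph with one edge gives no 2-chains. For $B=\Theta_m$, both maps $\pi_v$ are isomorphisms.
\end{proof}

\subsection{Biconnected blocks}\label{ss32}

Throughout this subsection $B$ is biconnected and has at least three vertices. Fix a vertex $v$. Then $B_v$ is a graph $\Theta_m$ whose edges are the edges of $B$ at $v$. Orient them toward $v$ and use the notation of Example~\ref{ex:chess}. The other end of such an edge $a$ is denoted by $\bar a$. Two edges $a,b$ are \emph{parallel} if $\bar a=\bar b$, and not all edges at $v$ are parallel.

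Put $H_v=H_2(Q(B_v)\pw k)$. For $y\in H_v$, write $y\equiv0$ if $y$ vanishes in $\Lambda_k(B)$. Note that $\pi_w[a]_{ij}=0$ unless $w=v$ or $w=\bar a$.

\begin{lem}{\rm [Four or More Particles]}\label{lem:four}
$\Lambda_k(B)=0$ for $k\ge4$.
\end{lem}
\begin{proof}
Choose non-parallel edges $a,b$ at $v$. Add the other edges of $B_v$ one at a time. By \eqref{eq:edge} and Lemma~\ref{lem:low}(iii), $H_v$ is generated by the cycles of the graph $M_{2,k}$ on $a$ and $b$.

This graph is $K_{k,k}$ minus a perfect matching. Its circuits of length $\ge8$ have chords. A chordless hexagon lies in a copy of $M_{2,4}$, which is the 1-skeleton of a cube. So $H_v$ is generated by the squares $(a_i-a_j)(b_l-b_m)$ with $i,j,l,m$ distinct. Consider the cycle $[a]_{ij}[b]_{lm}\prod(\partial a)_s$ in $Q(B)\pw k$, where $s$ runs over the remaining positions. It maps to this square under $\pi_v$ and to zero under every other $\pi_w$.
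\end{proof}

Call $B$ a \emph{necklace} if it is obtained from a circuit of length $\ge3$ by doubling some, all or none of its edges.

\begin{lem}{\rm [Three Particles]}\label{lem:three}
$\Lambda_3(B)$ is cyclic, and it is zero unless $B$ is a necklace.
\end{lem}
\begin{proof}
For distinct edges $a,b,c$ at $v$ and a cyclic permutation $(i,j,l)$ of $(1,2,3)$, put
$$h(a,b)=\sum_{\sigma\in S_3}\sgn(\sigma)\,a_{\sigma(1)}b_{\sigma(2)},\qquad s_i(a;b,c)=(a_j-a_l)(b_i-c_i).$$
The cycle $h(a,b)=h(b,a)$ is the hexagon $M_{2,3}$. We need three facts.

\smallskip
(a) \emph{$H_v$ is generated by $h(a,b)$ and the three classes $s_i(a;b,c)$. If $v$ has only two edges, then $h(a,b)$ alone generates.}

Add $c$ to $\{a,b\}$. In \eqref{eq:edge}, the $s_i(a;b,c)$ map to generators of the three summands $\widetilde H_0(M_{2,2})$. Further edges add no generators, because $M_{m,2}$ is connected for $m\ge3$.

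\smallskip
(b) \emph{$h(a,b)=s_i(b;c,a)-s_i(a;b,c)$ in $H_v$.}

For $i=3$, the right side minus the left side is $\partial(a_2b_1c_3-a_1b_2c_3)$. The other cases follow by cyclic symmetry.

\smallskip
(c) \emph{If a path, possibly constant, joins $\bar b$ to $\bar c$ and avoids $v$ and $\bar a$, then $s_i(a;b,c)\equiv0$.}

The path closes up to a circuit $z$ with $\pi_vz=b-c$ and $\pi_{\bar a}z=0$. Thus $[a]_{jl}z_i$ maps to $s_i(a;b,c)$ at $v$ and to zero elsewhere.

\smallskip
Let $a,b$ be non-parallel, and let $c$ be any third edge at $v$. A shortest path in $B-v$ from $\bar c$ to $\{\bar a,\bar b\}$ avoids $\bar a$ or $\bar b$. By (c),
\begin{equation}\label{eq:either}
s_i(a;b,c)\equiv0\mbox{ for all }i\qquad\mbox{or}\qquad s_i(b;c,a)\equiv0\mbox{ for all }i.
\end{equation}
By (a), the image of $H_v$ in $\Lambda_3(B)$ is therefore generated by $h(a,b)$, for any non-parallel pair $a,b$.

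Next let $e$ be an edge with ends $v$ and $v'$. Choose a circuit $e+z'$ of length $\ge3$ through $e$. Since $\partial z'=-\partial e$, the chain
$$\sum_{\sigma\in S_3}\sgn(\sigma)\,e_{\sigma(1)}\,z'_{\sigma(2)}\,(\partial e)_{\sigma(3)}$$
is a cycle. It maps to zero at every vertex other than $v$ and $v'$. At each of these two vertices it maps to $\pm h$ of the two edges of the circuit, which are non-parallel. So $H_v$ and $H_{v'}$ have the same image. Hence $\Lambda_3(B)$ is cyclic and is the image of any one $H_v$.

By (a) and (b), this image is zero if both alternatives in \eqref{eq:either} hold for some distinct $a,b,c$. If $v$ has three pairwise non-parallel edges, apply \eqref{eq:either} to each of the three pairs. Then at least two of the families $s_i(a;b,c)$, $s_i(b;c,a)$, $s_i(c;a,b)$ vanish, and so $\Lambda_3(B)=0$.

Suppose instead that $v$ has three parallel edges $b,c,d$, and let $a$ be an edge not parallel to them. By (c), $s_i(a;b,c)\equiv0$ and $s_i(a;b,d)\equiv0$. Using $\partial(b_ld_j)=d_j-b_l$ and $\partial(a_lc_i)=c_i-a_l$, we get in $H_v$
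$$s_i(b;c,a)=(b_j-d_j)(c_i-a_i)=(b_j-d_j)(a_l-a_i)=-s_j(a;b,d)\equiv0 .$$
So again $\Lambda_3(B)=0$. In the remaining case every vertex has exactly two neighbors and is joined to each by at most two edges. Then $B$ is a necklace.
\end{proof}

\begin{lem}{\rm [Necklace]}\label{lem:neck}
If $B$ is a necklace, then $\Lambda_3(B)\cong\Z$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:three}, it suffices to find a nonzero homomorphism $\Lambda_3(B)\to\Z$. Orient all edges in the same direction around the necklace. An \emph{arc} is a nonempty proper set $I$ of consecutive vertices. For a 0-chain $x$ of $Q(B)$, let $\xi_I(x)$ be the sum of its coefficients on $I$. For edges $e,f$, let $c_I(e,f)$ be 2 if both enter $I$ or both leave $I$, be 1 if one enters and the other leaves, and be 0 otherwise. Define a functional on the 2-chains of $Q(B)\pw3$ by
$$\phi_I(e_if_jx_l)=\sgn(i,j,l)\,c_I(e,f)\,\xi_I(x).$$
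The complementary arc has functional $-\phi_I$.

Let $I,J,K$ be consecutive arcs that partition the vertices, so that $\xi_I+\xi_J+\xi_K=0$. Put $\alpha(x,y)=\xi_I(x)\xi_J(y)-\xi_J(x)\xi_I(y)$. If $e$ joins two of these arcs, then $\alpha(\partial e,\cdot)$ is the functional $\xi$ of the third. For any other edge, $\alpha(\partial e,\cdot)=0$. Define $\psi(e_ix_jy_l)=\sgn(i,j,l)\alpha(x,y)$ if $e$ joins two of the arcs, and $0$ otherwise. We claim that
$$\phi_I+\phi_J+\phi_K=\psi\circ\partial .$$
Both sides vanish on $e_if_jx_l$ unless $e$ and $f$ each join two arcs. In that case the right side is $-\sgn(i,j,l)\alpha(\partial e+\partial f,x)$. If both edges go from $I$ to $J$, the claim reads $2\xi_I+2\xi_J=-2\xi_K$. If one goes from $I$ to $J$ and the other from $J$ to $K$, it reads $\xi_J=-\xi_K-\xi_I$. The other cases are symmetric.

Thus $\phi_I+\phi_J=\phi_{I\cup J}$ on cycles. By induction, $\sum_v\phi_{\{v\}}$ vanishes on all 2-cycles of $Q(B)\pw3$.

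Each $\phi_{\{v\}}$ factors through $\pi_v$. Among any three edges at $v$, exactly two are parallel. So the induced functional takes the value $\pm(1+1-2)=0$ on the boundary of each 3-dimensional generator of $Q(B_v)\pw3$. Hence it is defined on $H_v$, and it sends $h(a,b)$ to $\pm6$ for non-parallel $a,b$. The sum of these functionals is the required homomorphism.
\end{proof}

\subsection{The formula}\label{ss33}

We recall the invariants of \cite{KP}. Put
$$N_1=\sum_v\Bigl((\mu(v)-1)(\nu(v)-1)-\binom{\mu(v)}2\Bigr),$$
where $v$ runs over the essential vertices. Subdivide $\Gamma$ and split each biconnected block along 2-cuts, adding to each piece an edge between the two vertices of the cut. Continue until only topologically triconnected simple graphs and circles remain. A cut with $j$ pieces contributes $\binom{j-1}2$ to the number $N_2$. Let $N_3$ and $N_3'$ count the planar and the non-planar triconnected pieces. Ko and Park proved \cite[Theorem~3.25]{KP} that
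\begin{equation}\label{eq:KP}
H_1(P_2\Gamma)\cong\Z^{2\beta_1(\Gamma)+2N_1+2N_2+2N_3+N_3'-1}.
\end{equation}

Among the blocks of the core $\Gamma^\circ$, let $b$ count the bridges, $\theta_m$ the copies of $\Theta_m$, and $\eta$ the necklaces.

\begin{thm}\label{thm:H1}
Let $\Gamma$ be a finite connected graph with an essential vertex. For every $n\ge1$, $H_1(P_n\Gamma)$ is free abelian of rank $\sum_{k=1}^n\binom nkr_k$, where
\begin{align*}
r_1&=\beta_1(\Gamma),\\
r_2&=2N_1+2N_2+2N_3+N_3'-1,\\
r_k&=\sum_vy_k(v)-(k-1)b+(k^2-3k+1)\theta_2+\epsilon_k\qquad(k\ge3).
\end{align*}
Here $v$ runs over the essential cut vertices, $y_k(v)$ is given by \eqref{eq:y}, and
$$\epsilon_3=4\theta_3+2\theta_4+\eta,\qquad\epsilon_4=2\theta_3,\qquad\epsilon_k=0\ \mbox{ for }k\ge5 .$$
\end{thm}
\begin{proof}
We have $\Lambda_0=\Lambda_1=0$. By Proposition~\ref{pro:seq}, $\Lambda_2(\Gamma^\circ)$ embeds in $H_1(P_2\Gamma)$, so it is free by \eqref{eq:KP}. By Lemmas~\ref{lem:decomp}--\ref{lem:neck} and \eqref{eq:chess}, $\Lambda_k(\Gamma^\circ)$ is free of rank $(k^2-3k+1)\theta_2+\epsilon_k$ for $k\ge3$. So the left term in Proposition~\ref{pro:seq} is free.

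Let $x\in H_1(C_n\Gamma)$ be a torsion element. Its component in $H_1(Q(\Gamma^\circ)\pw S)$ vanishes for $|S|\le2$, because $H_1(C_{|S|}\Gamma)$ is torsion-free. It vanishes for $|S|\ge3$ by Lemma~\ref{lem:low}(iii). Thus $x$ lies in the left term, and $x=0$.

By Proposition~\ref{pro:seq}, the rank is $\sum_k\binom nkr_k$ with
$$r_k=\rk\Lambda_k(\Gamma^\circ)+\rk H_1(Q(\Gamma^\circ)\pw k)+\sum_v\bigl(y_k(v)-\rk H_1(Q(\Gamma^\circ_v)\pw k)\bigr).$$
These numbers do not depend on $n$, and $r_0=0$. Taking $n=1$ and $n=2$ gives $r_1$ and $r_2$. The bridges of $\Gamma_v^\circ$ are the bridges of $\Gamma^\circ$ at $v$. So for $k\ge3$ the terms involving $H_1$ add up to $(k-1)b-2(k-1)b$ by Lemma~\ref{lem:low}(iii).
\end{proof}

For example, $\Theta_4$ has $(r_1,r_2,r_3)=(3,5,2)$, so $\beta_1(P_3\Theta_4)=26$. This agrees with the description of $P_3\Theta_4$ in \cite{KP} as a surface group of genus 13. The next corollary extends the Betti numbers of \cite{BF,FH} to all braid indices.

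\begin{cor}
If $\Gamma$ is biconnected and is not $\Theta_3$, $\Theta_4$ or a necklace, then $\beta_1(P_n\Gamma)=n\beta_1(\Gamma)+\binom n2r_2$. In particular, if $\Gamma$ is simple and triconnected, then $\beta_1(P_n\Gamma)$ is $n\beta_1(\Gamma)+\binom n2$ for planar $\Gamma$ and $n\beta_1(\Gamma)$ for non-planar $\Gamma$.
\end{cor}

\section{Torsion in higher homologies}\label{s:four}

In \S\ref{ss41} we determine the bidegrees in which torsion occurs. In \S\ref{ss42} and \S\ref{ss43} we realize arbitrary finite abelian groups by way of matching complexes.

\subsection{The range of torsion}\label{ss41}

The idea is to find classes $f,a,b$ such that $f$ commutes with $a$ while $a$ anticommutes with $b$. All transpositions in $S_3$ are conjugate, so this forces a 2-torsion relation.

Let $e_{ij}$ be the edge of $K_{3,3}$ from $i$ to $j'$, for $i,j\in[3]$. Replace $e_{11}$ by an edge from $1$ to a new vertex $p$, two edges $b,c$ from $p$ to a new vertex $w$, and an edge from $w$ to $1'$. Subdivide $b$, $c$ and the eight other edges $e_{ij}$ at their midpoints. The result is a bipartite graph $G$. Its part $V$ consists of the six original vertices and the midpoints of $b$ and $c$. In particular, $p$ and $w$ lie in $W$.

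\begin{lem}{\rm [Torsion with Three Particles]}\label{lem:two}
$H_2(D_3(G))$ has an element of order $2$.
\end{lem}
\begin{proof}
By the universal coefficient theorem, it suffices to find such an element in $H^3(D_3(G))$. By the exact sequence of the pair $(G^3,D_3(G))$, this group is the quotient of $H^1(G)^{\otimes3}$ by the words in three edges of which two meet the same vertex of $V$.

Identify edges with their classes in $H^1(G)$. The edges from $1$ to $p$ and from $w$ to $1'$ both have the class $b+c$, which we call $a$ or $e_{11}$. Then $H^1(G)=H^1(K_{3,3})\oplus\Z b$, and $\sum_ie_{ij}=\sum_je_{ij}=0$. The defining relations are
\begin{equation}\label{eq:rel}
e_{ij}e_{il}=e_{ij}e_{kj}=bb=cc=0 .
\end{equation}
These, and the two-letter identities below, hold in any two of the three positions, with any class in the third.

From $(b+c)(b+c)=aa=0$ we get $bc=-cb$. Since $ab=cb$ and $ba=bc$, we have $ab=-ba$. For $j\ne l$, the relations $\sum_ie_{ij}=0$ and \eqref{eq:rel} give
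$$e_{1j}e_{2l}=-e_{1j}e_{3l}=e_{2j}e_{3l}=-e_{2j}e_{1l}.$$
So exchanging the first indices changes the sign, and by symmetry so does exchanging the second indices. Hence $f=e_{22}$ satisfies $fa=af$. Using these two rules alternately, we find
$$fab=afb=-bfa=-baf=abf=fba=-fab .$$
Thus $2fab=0$.

It remains to show that $fab\ne0$. Work modulo 2. Put $\kappa(e_{ij},e_{kl})=1$ if $i\ne k$ and $j\ne l$, and $0$ otherwise. This defines an alternating form on $H^1(K_{3,3})$, because each edge is disjoint from an even number of the edges at any vertex. Extend it to $H^1(G)$ by $\kappa(b,\cdot)=\kappa(\cdot,b)=0$. Let $z$ be the linear form with $z(b)=1$ that vanishes on $H^1(K_{3,3})$. The trilinear form
$$T(x,y,t)=\kappa(x,y)z(t)+\kappa(y,t)z(x)+\kappa(t,x)z(y)$$
is symmetric and vanishes when two arguments are equal. It also vanishes when two arguments are edges of $K_{3,3}$ with a common vertex. So it respects \eqref{eq:rel}, and $T(f,a,b)=1$.
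\end{proof}

\begin{thm}\label{thm:range}
Let $n\ge1$ and $q\ge0$. There is a finite connected graph $\Gamma$ with torsion in $H_q(P_n\Gamma)$ if and only if $2\le q\le n-1$.
\end{thm}
\begin{proof}
There is no torsion for $q\le1$ by Theorem~\ref{thm:H1}, and none for $q\ge n$ by dimension.

Let $2\le q\le n-1$. Add $q-2$ vertices to the part $V$ of $G$, each joined to $w$ by two edges, and call the result $G'$. Embed $D_3(G)\times(S^1)^{q-2}$ in $D_n(G')$ by placing particles $4,\ldots,q+1$ on the new circles, one on each, and all later particles at $w$. This subspace is a retract: in each coordinate, collapse to $w$ the parts of $G'$ not allotted to that particle. By Lemmas~\ref{lem:retract} and \ref{lem:two} and the K\"unneth formula, $H_q(P_n\Gamma)$ has 2-torsion for $\Gamma=G'^{(n)}$.
\end{proof}

\subsection{Matching complexes}\label{ss42}

\begin{lem}{\rm [Doubling]}\label{lem:double}
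Let $H$ be a simple bipartite graph with parts $V$ and $[n]$. Let $G$ be a simple bipartite graph with parts $V$ and $W$. Suppose that $W$ contains $2n$ distinct vertices $w_i,w_i'$ such that $w_i$ and $w_i'$ have the same neighbors as $i$ has in $H$. Then $\widetilde H_{q-1}(M(H))$ is a direct summand of $H_q(C_nG)$ for every $q$.
\end{lem}
\begin{proof}
For a neighbor $v$ of $i$, let $\gamma_{v,i}$ be the path $w_i'\,v\,w_i$, so that $\partial\gamma_{v,i}=w_i-w_i'$. Consider the chains $c_1\times\cdots\times c_n$ in which each $c_i$ is $w_i-w_i'$ or some $\gamma_{v,i}$, and no $v$ is used twice. They span a subcomplex $\mathcal M$ of the cellular chains of $D_n(G)$. It is isomorphic to the augmented chain complex of $M(H)$ shifted up by one. Its support lies in $C_nG$.

Let $D'\subset D_n(G)$ be the union of the closed cells not containing $(w_1,\ldots,w_n)$. The cells outside $D'$ correspond to the matchings of $H$, and $\mathcal M$ maps isomorphically onto the chain complex of $(D_n(G),D')$. Since $C_nG\subset X_n(G)$, Lemma~\ref{lem:retract} factors this isomorphism on homology as
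$$H_q(\mathcal M)\to H_q(C_nG)\to H_q(D_n(G))\to H_q(D_n(G),D').\qedhere$$
\end{proof}

For $H=K_{2,3}$ this gives the quad 2-cycle of van der Holst, Norine and Thomas \cite{HNT}. It also gives a small graph with odd torsion.

\begin{exa}
Since $\widetilde H_2(M_{5,5})\cong\Z_3$ \cite{BLVZ,SW}, the group $H_3(P_5K_{5,10})$ has a direct summand $\Z_3$.
\end{exa}

For a simple graph $\mathcal G$, let $\Ind\mathcal G$ be the simplicial complex of its independent sets. The next lemma moves torsion from $\Ind\mathcal G$ to a matching complex by a transfer, a device used for matching complexes by Jonsson \cite{Jon}.

\begin{lem}{\rm [Transfer]}\label{lem:transfer}
Let $\mathcal G$ be a simple graph with $g$ vertices. Let $m\ge2$, $\rho\ge1$ and $k>g^2$. If a homology group of $\Ind\mathcal G$ contains $(\Z_{m^k})^\rho$, then for some simple bipartite graph $H$ a homology group of $M(H)$ contains $(\Z_m)^\rho$.
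\end{lem}
\begin{proof}
Since $\Ind\mathcal G$ is not a cone, every vertex $a$ has valency $d_a\ge1$. Let $\Sigma$ be the complex whose faces are the sets of half-edges of $\mathcal G$ containing at most one half of each edge. It is a join of copies of $S^0$, hence a sphere. The half-edges at $a$ form a face $\sigma_a$. Let $J\subset\Sigma$ consist of the faces that contain no $\sigma_a$.

The set $\Sigma-J$ is the union of the open stars of the $\sigma_a$. An intersection of these stars is contractible if the vertices $a$ involved are independent, and is empty otherwise. By the nerve theorem, $\Sigma-J\simeq\Ind\mathcal G$. By Alexander duality and the universal coefficient theorem, some $H_j(J)$ has a subgroup $A_0\cong(\Z_{m^k})^\rho$.

Let one part $V$ of $H$ be the edge set of $\mathcal G$. For each vertex $a$, put $d_a-1$ vertices in the other part, each adjacent to the edges at $a$. Forgetting which of these $d_a-1$ vertices is used gives a simplicial surjection $\pi:M(H)\to J$ that is injective on each simplex. The group $\Pi=\prod_aS_{d_a-1}$ acts on $M(H)$ and permutes the lifts of each simplex transitively. So $\tau(\sigma)=\sum_{\gamma\in\Pi}\gamma\tilde\sigma$, where $\tilde\sigma$ is any lift of $\sigma$, defines a chain map with $\pi\tau=|\Pi|$.

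Every prime divides $|\Pi|$ at most $\sum_ad_a\le g^2$ times. So $|\Pi|A_0$ contains $(\Z_m)^\rho$. It is a quotient of the finite group $\tau_*A_0\subset H_j(M(H))$. Finally, every quotient of a finite abelian group is isomorphic to one of its subgroups.
\end{proof}

\subsection{Arbitrary finite abelian groups}\label{ss43}

To apply Lemma~\ref{lem:transfer} we need torsion that is very large compared with the number of vertices. We use a long telescope of maps of circles, as in \cite{New}. We lay it out along an exponentially long path that has a short description; compare the paths in \cite{GKMP}. A \emph{box} in $\R^D$ is a product of open intervals, bounded or not.

\begin{lem}{\rm [Long Telescope]}\label{lem:tel}
Fix $m\ge2$ and $\rho\ge1$. For each $r\ge1$ there is a compact polyhedron $X$ in some $\R^D$ such that $H_1(X)\cong(\Z_{m^{2^r}})^\rho$ and $\R^D-X$ is a union of $O(r^2)$ boxes.
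\end{lem}
\begin{proof}
Choose simplicial complexes $Z$, $L$, $\Delta$ as follows. The complex $Z$ is a mapping cylinder of degree $m$ with disjoint end circles $S,S'$, so that $H_1(Z)=\Z[S']$ and $[S]=m[S']$. The complex $L$ is an annulus bounded by $S$ and $S'$ in which $[S]=[S']$. The complex $\Delta$ is a disk bounded by $S$.

Let $[c]$ be the set of all their vertices. Realize each complex as the set of $x\in[0,1]^c$ with $\max x_i=1$ whose support is a face. Each is then a union of faces of the cube, so its complement in $\R^c$ is a finite union of boxes.

We construct $X_r\subset\R^c\times[0,1]^{2r}$ containing circles $S_r=S\times\{p_r\}$ and $S_r'=S'\times\{p_r'\}$ such that
$$H_1(X_r)=\Z[S_r']\cong\Z\qquad\mbox{and}\qquad[S_r]=m^{2^r}[S_r'].$$
Start with $X_0=Z$. Put $L_r=L\times[0,1]^{2r}$. With two new coordinates $(s,u)$, let
\begin{align*}
X_{r+1}={}&X_r\times\{(0,0),(1,0)\}\ \cup\ S_r'\times\{0\}\times[0,1]\\
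&\cup\ L_r\times[0,1]\times\{1\}\ \cup\ S_r\times\{1\}\times[0,1].
\end{align*}
Put $S_{r+1}=S_r\times\{(0,0)\}$ and $S'_{r+1}=S'_r\times\{(1,0)\}$. Up to homotopy, $X_{r+1}$ consists of two copies of $X_r$ and an annulus joining $S_r'$ in the first to $S_r$ in the second. So the required homology follows from the Mayer--Vietoris sequence.

Write $\neg$ for complements. Then $\neg X_{r+1}$ is the union of the five boxes
$$\{s<0\},\quad\{s>1\},\quad\{u<0\},\quad\{u>1\},\quad\{0<s<1,\ u<1\}$$
and the four sets
\begin{gather*}
\neg X_r\times\{u<1\},\qquad\neg L_r\times\{u>0\},\\
\neg S_r'\times\{s<1,\ 0<u<1\},\qquad\neg S_r\times\{s>0,\ 0<u<1\}.
\end{gather*}
The first set needs as many boxes as $\neg X_r$, and each of the other three needs $O(r+1)$. So $\neg X_r$ is a union of $O(r^2)$ boxes.

With one more coordinate $u$, let
$$X'=X_r\times\{0\}\ \cup\ S_r\times[0,1]\ \cup\ \Delta\times\{p_r\}\times\{1\}.$$
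Then $H_1(X')\cong\Z_{m^{2^r}}$. Its complement is the union of $\{u<0\}$, $\{u>1\}$, $\neg X_r\times\{u<1\}$, $\neg S_r\times\{0<u<1\}$ and $\neg(\Delta\times\{p_r\})\times\{u>0\}$. Finally $X=X'\times[\rho]$ needs $\rho+1$ more boxes.
\end{proof}

\begin{thm}\label{thm:all}
Every finite abelian group is isomorphic to a subgroup of $H_q(P_n\Gamma)$ for some $q$, $n$ and some finite connected graph $\Gamma$.
\end{thm}
\begin{proof}
It suffices to treat $(\Z_m)^\rho$. Take $X$ from Lemma~\ref{lem:tel}, with $r$ so large that the number $g$ of boxes satisfies $2^r>g^2$. Let $\mathcal G$ be the graph on these boxes in which disjoint boxes are adjacent. Boxes that meet pairwise have a box as their common intersection. So $\R^D-X\simeq\Ind\mathcal G$ by the nerve theorem. By Alexander duality, a homology group of $\Ind\mathcal G$ contains $(\Z_{m^{2^r}})^\rho$.

Lemma~\ref{lem:transfer} now gives a bipartite graph $H$ such that a homology group of $M(H)$ contains $(\Z_m)^\rho$. Form $\Gamma$ from $H$ by doubling each vertex outside $V$ and adding one vertex adjacent to all of $V$. Then $\Gamma$ is connected, and Lemma~\ref{lem:double} completes the proof.
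\end{proof}

Theorem~\ref{thm:all} gives a subgroup, not necessarily a direct summand, and its degree $q$ depends on the group. Both of our sources of torsion use a topological copy of $K_{3,3}$. Planarity is exactly what rules out torsion in $H_1(B_n\Gamma)$ for $n\ge2$ \cite{KP}, so the following part of the conjecture deserves attention.

\begin{que}
Is $H_q(P_n\Gamma)$ torsion-free for all $q$ and $n$ whenever $\Gamma$ is planar?
\end{que}

\begin{thebibliography}{99}

\bibitem{Ab} A.~Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D. thesis, University of California, Berkeley, 2000.

\bibitem{An} B.~H.~An, \emph{Torsion of every finite order in the homology of graph braid groups}, arXiv:2610.04305.

\bibitem{ADK} B.~H.~An, G.~C.~Drummond-Cole and B.~Knudsen, \emph{Subdivisional spaces and graph braid groups}, Doc. Math. \textbf{24} (2019), 1513--1583.

\bibitem{BF} K.~Barnett and M.~Farber, \emph{Topology of configuration space of two particles on a graph, I}, Algebr. Geom. Topol. \textbf{9} (2009), 593--624.

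\bibitem{BLVZ} A.~Bj\"orner, L.~Lov\'asz, S.~T.~Vre\'cica and R.~T.~\v Zivaljevi\'c, \emph{Chessboard complexes and matching complexes}, J. London Math. Soc. (2) \textbf{49} (1994), 25--39.

\bibitem{CL} S.~Chettih and D.~L\"utgehetmann, \emph{The homology of configuration spaces of trees with loops}, Algebr. Geom. Topol. \textbf{18} (2018), 2443--2469.

\bibitem{FH} M.~Farber and E.~Hanbury, \emph{Topology of configuration space of two particles on a graph, II}, Algebr. Geom. Topol. \textbf{10} (2010), 2203--2227.

\bibitem{GKMP} P.~Gopalan, P.~G.~Kolaitis, E.~Maneva and C.~H.~Papadimitriou, \emph{The connectivity of Boolean satisfiability: computational and structural dichotomies}, SIAM J. Comput. \textbf{38} (2009), 2330--2355.

\bibitem{HKW} L.~Hainaut, B.~Knudsen and N.~Wawrykow, \emph{Representation asymptotics in the homology of pure graph braid groups}, preprint, 2025.

\bibitem{HNT} H.~van der Holst, S.~Norine and R.~Thomas, \emph{On 2-cycles of graphs}, J. Combin. Theory Ser. B \textbf{162} (2023).

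\bibitem{Jon} J.~Jonsson, \emph{Five-torsion in the homology of the matching complex on 14 vertices}, arXiv:1203.5650.

\bibitem{KP} K.~H.~Ko and H.~W.~Park, \emph{Characteristics of graph braid groups}, Discrete Comput. Geom. \textbf{48} (2012), 915--963; arXiv:1101.2648.

\bibitem{New} A.~Newman, \emph{Small simplicial complexes with prescribed torsion in homology}, arXiv:1707.09271.

\bibitem{SW} J.~Shareshian and M.~L.~Wachs, \emph{Torsion in the matching complex and chessboard complex}, Adv. Math. \textbf{212} (2007), 525--570.

\bibitem{Waw} N.~Wawrykow, \emph{Homology generators and relations for ordered configuration spaces of star graphs}, preprint, 2024.

\end{thebibliography}

\end{document}
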